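\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]

\newcommand{\RR}{{\bf R}}
\newcommand{\ZZ}{{\bf Z}}
\newcommand{\EE}{{\bf E}}
\newcommand{\dmax}{d_{\max}}
\newcommand{\wt}{\widetilde}

\begin{document}

\title{Fair Network Flows with Unequal Indivisible Demands}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
It is shown that a fractional $st$-flow in an acyclic digraph can be
replaced by a routing of arbitrarily prescribed demands of the same total,
each on a single path, so that the cost does not increase and the value on
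every edge changes by less than $(\log^* p+4)\,\dmax$. Here $\dmax$ is the
largest demand, $p$ is the number of distinct demands, and $\log^*$ is the
iterated logarithm. The bound does not depend on the digraph, and the
routing is found in strongly polynomial time. This establishes, up to the
factor $\log^* p+4$, the common-sink case of the bounds proposed by Goemans
and by Morell and Skutella for unsplittable flows. In particular, the
fairest fractional flow can be followed on all edges at once by unequal
indivisible demands. The existence theorem extends to all polyhedra defined
by a totally unimodular matrix and an integral right-hand side.
\end{abstract}

\section{Introduction}
\label{intro}

When several users share a network, it is desirable that the load they
cause be spread over the edges in a fair way. One way to make this precise
is decreasing minimality: the largest load should be as small as possible,
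then the second largest one, and so forth. Another is to minimize the
square-sum of the loads. For either notion, the difficulty of the problem
depends on how finely the traffic may be divided.

The study of arbitrarily divisible traffic goes back to Megiddo
\cite{Meg74}. Kaibel, Onn, and Sarrabezolles \cite{KOS} considered
indivisible units, and Frank and Murota \cite{FM} solved this case in full.
They described all decreasingly minimal integral flows and computed a
cheapest one in strongly polynomial time. In these works all the units have
the same size. Indivisibility is then a mild restriction on the loads, since
every fractional flow of integral amount can be rounded to an integral one,
at no extra cost, with an error of less than one unit on each edge.

The subject of the present work is the case of unequal sizes. Here an
exactly fairest routing is NP-hard to find, as the network with two parallel
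edges gives the partition problem. The basic question is therefore whether
the rounding theorem survives. Can a fractional flow be followed by
indivisible demands, from above and from below and at no extra cost, with an
error comparable to the largest demand $\dmax$?

This question has been much studied for flows with one source and any
number of sinks. Let $X$ be a fractional flow. Dinitz, Garg, and Goemans
\cite{DGG} found an unsplittable flow $y$ with $y\leq X+\dmax$, without
control of the cost. Goemans conjectured that the cost can be preserved as
well, and Skutella \cite{Sku} proved this with the weaker bound
$y\leq 2X+\dmax$. For acyclic digraphs, Morell and Skutella \cite{MS}
conjectured the two-sided bound $|y-X|\leq \dmax$, with and without costs.
These statements hold when the demands divide one another \cite{Sku,MS}.
Majthoub Almoghrabi, Skutella, and Warode \cite{MSW} proved them for
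series-parallel digraphs, while Traub, Vargas Koch, and Zenklusen \cite{TVZ}
obtained the cost-preserving two-sided bound $2\dmax$ for planar acyclic
digraphs.

In 2026, Goemans' conjecture was disproved by Rybin (see \cite{GXLL}), and
that of Morell and Skutella by B\'erczi, Liu, Reis, and Tarnawski
\cite{BLRT}. The counterexamples leave open whether some multiple of $\dmax$
suffices. Swamy, Traub, Vargas Koch, and Zenklusen \cite{STVZ} reduced the
two-sided problem with costs to the one without costs, and an error of
$O(\dmax)$ was recently obtained for a relaxation in which a demand may use
several paths \cite{Gen}. For truly unsplittable flows, the cost-preserving
additive bounds listed above restrict either the digraph or the arithmetic
of the demands.

We restrict neither, but we assume that the demands have a common sink. Our
main goal is to prove that the cost can then be preserved with a two-sided
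error of less than
\[
   (\log^* p+4)\,\dmax ,
\]
where $p$ is the number of distinct demands. Thus the error is below
$9\dmax$ whenever $p\leq 2^{65536}$. As a consequence, for a common sink the
factor $2$ in Skutella's bound can be lowered to $1+\varepsilon$, with an
additive term of order $\log^*(1/\varepsilon)\,\dmax$. We know of no earlier
bounds of this strength, even for the two-sided problem without costs. It
should be stressed that we do not obtain an absolute constant, and that the
problem with many different sinks is not settled here.

The proof makes no use of paths, and we work with modular flows. It applies
to every totally unimodular system, and yields an approximate form of the
decomposition theorem of Baum and Trotter \cite{BT} in which the
coefficients are prescribed arbitrarily.

The paper proceeds as follows. Section~\ref{def} contains the definitions
and the main result, Theorem~\ref{MAIN}. Its proof, in
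Section~\ref{mainproof}, rests on the tools developed in
Sections~\ref{few} and~\ref{reserve}. The consequences for $st$-flows are
derived in Section~\ref{stflows}, and Section~\ref{algo} describes the
algorithm. Section~\ref{remarks} treats totally unimodular systems and flows
with several sinks.

\section{Assignments of integer-valued feasible modular flows}
\label{def}

\subsection{Modular flows}

We use the terminology of \cite{FM}. Let $D=(V,A)$ be a digraph. For a
function $d$ on a finite set $J$ and for $I\subseteq J$, we write
$\wt d(I):=\sum[d(j):j\in I]$. The {\bf spread} of $d$ on a non-empty set
$I$ is the difference between its largest and smallest value on $I$.
Throughout, $\|\cdot\|$ denotes the maximum norm.

Let $m:V\to\ZZ$ satisfy $\wt m(V)=0$. A vector $x\in\RR^A$ is an
{\bf $m$-flow} (or modular flow) if $\varrho_x(v)-\delta_x(v)=m(v)$ at each
node $v$, where $\varrho_x(v)$ and $\delta_x(v)$ are the sums of $x$ over
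the edges entering and leaving $v$. For bounding functions
$f:A\to\ZZ\cup\{-\infty\}$ and $g:A\to\ZZ\cup\{+\infty\}$, let
$Q=Q(f,g;m)$ be the polyhedron of $m$-flows $x$ with $f\leq x\leq g$.

We are also given a non-empty finite set $J$ of {\bf items} with positive
{\bf sizes} $d(j)$. An {\bf assignment} is a family $(z_j:j\in J)$ of
integral elements of $Q$, and its {\bf load} is
\[
   y:=\sum_{j\in J} d(j)\,z_j .
\]
In the principal example, the integral elements of $Q$ are the $st$-paths of
an acyclic digraph, the sizes are the demands, and $y$ is an unsplittable
flow. All probability distributions below have finite support.

Define $T_0:=1$ and $T_{i+1}:=2^{T_i}$, so that $T_1,T_2,T_3,T_4$ are
$2,4,16,65536$. For $p\geq 1$, let $\log^* p$ be the smallest $i\geq 0$ with
$p\leq T_i$.

\begin{theorem}\label{MAIN}
Let $x$ be an element of $Q=Q(f,g;m)$. Suppose that the items in $J$ have
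$p$ distinct sizes, the largest of which is $\dmax$. There is a random
assignment $(z_j:j\in J)$ with the following properties.

\noindent{\rm (A)} \ With probability one,
$\lfloor x\rfloor\leq z_j\leq\lceil x\rceil$ for every $j\in J$, and the
load $y$ satisfies
\begin{equation}\label{mainbound}
   \|\,y-\wt d(J)\,x\,\| \ < \ (\log^* p+4)\,\dmax .
\end{equation}

\noindent{\rm (B)} \ $\EE[z_j]=x$ for every $j\in J$.
\end{theorem}

By (B), the expected load is $\wt d(J)x$. Hence, for every cost-function
$c:A\to\RR$, some assignment satisfies the bounds in (A) together with
$cy\leq \wt d(J)\,cx$. Our second goal is a deterministic strongly
polynomial algorithm for finding such an assignment.

\begin{remark}
Property (B) expresses fairness towards the items, while (A) concerns the
edges. All items, whatever their sizes, use each edge to the same extent in
expectation. In the case of $st$-paths, they have the same expected path
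length with respect to every length function.
\end{remark}

\subsection{Approach of the proof of Theorem~\ref{MAIN}}

An integral flow can be split into two integral flows in any prescribed
ratio with an error of less than one on each edge. This is the classic tool
behind equitable decompositions \cite{dW,BT}. Repeated splitting handles
$2^h$ distinct sizes of spread $\ell$ with an error of at most
$\dmax+h\ell$. So the number of sizes does little harm if the spread is
small.

To reduce the number of sizes we round them up, as is customary in bin
packing \cite{KK} and in unsplittable flow algorithms \cite{DGG}. Then each
item has more room on its flow than it needs, and ordinarily this causes a
multiplicative error. The idea of the proof is to use all of this room.
After normalization, the unused room is a convex combination of the flows
already assigned, and so it is again an element of $Q$. We set aside in
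advance a set of items, the reserve, whose total size is exactly that of
the unused room. Assigning the reserve is then a new instance of the same
problem.

Only the total size of the reserve matters, so we may compose it of items of
nearly equal size. With $2^h$ rounded sizes, the spread of the reserve is
smaller than the original spread by a factor of at least $2^h$. In the next
phase we can therefore afford an exponentially larger $h$, and about
$\log^* p$ phases suffice.

\section{Assigning items with few distinct sizes}
\label{few}

Let $m'$ be an integral function on $V$ and let $w$ be an $m'$-flow. A
{\bf rounding} of $w$ is an integral $m'$-flow $w'$ with $\|w'-w\|<1$, or
equivalently, with $\lfloor w\rfloor\leq w'\leq\lceil w\rceil$. A rounding
satisfies every integral bound on an edge that $w$ satisfies. The following
fact is well known. We include the proof since the algorithm uses it.

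\begin{lemma}\label{round}
There is a random rounding $w'$ of $w$ with $\EE[w']=w$.
\end{lemma}

\begin{proof}
We use induction on the number of edges where $w$ is fractional. If there is
none, take $w':=w$. Otherwise these edges include a circuit $C$ of the
underlying undirected graph (possibly a loop), since no node is incident to
exactly one fractional non-loop edge. Let $\chi$ be the signed incidence
vector of $C$. Choose the largest $\varepsilon_1,\varepsilon_2>0$ for which
$w_1:=w+\varepsilon_1\chi$ and $w_2:=w-\varepsilon_2\chi$ lie between
$\lfloor w\rfloor$ and $\lceil w\rceil$. Both are $m'$-flows with fewer
fractional edges, their roundings are roundings of $w$, and $w$ is a convex
combination of them. The lemma follows by induction.
\end{proof}

In the next lemma the sizes are denoted by $a$, because it will mostly be
applied to rounded sizes.

\begin{lemma}\label{fewsizes}
Let $x\in Q$ and let $h\geq0$ be an integer. Let $a$ be a positive function
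on a non-empty finite set $I$ with at most $2^h$ distinct values, with
spread at most $\ell$, and with average $\bar a:=\wt a(I)/|I|$. There is a
random assignment $(z_j:j\in I)$ such that $\EE[z_j]=x$ for each $j\in I$
and, with probability one,
\[
   \Big\|\sum_{j\in I}a(j)z_j-\wt a(I)\,x\Big\|\ \leq\ \bar a+h\ell .
\]
\end{lemma}

\begin{proof}
For a positive integer $N$, put $Q_N:=Q(Nf,Ng;Nm)$. Let $N:=|I|$.

\begin{claim}\label{split}
For each integral $Z\in Q_N$, there is a random assignment $(z_j:j\in I)$
such that $\EE[z_j]=Z/N$ for each $j\in I$ and, with probability one,
\[
   \sum_{j\in I}z_j=Z
   \qquad\text{and}\qquad
   \Big\|\sum_{j\in I}a(j)z_j-\bar aZ\Big\|\leq h\ell .
\]
\end{claim}

\begin{proof}
We use induction on $N$, for all $a$, $h$, and $\ell$. If $N=1$, the only
item receives $Z$. Let $N\geq2$, and partition $I$ into non-empty sets $I_1$
and $I_2$ as follows. If $a$ is constant, the partition is arbitrary.
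Otherwise $h\geq 1$, and we choose it so that every value on $I_1$ exceeds
every value on $I_2$, and $a$ has at most $2^{h-1}$ distinct values on each
part. For $i=1,2$, let $N_i:=|I_i|$, and let $\bar a_i$ and $\ell_i$ be the
average and the spread of $a$ on $I_i$. In both cases,
\begin{equation}\label{spreads}
   \ell_1+\ell_2\leq\ell
   \qquad\text{and}\qquad
   0\leq\bar a_1-\bar a_2\leq\ell .
\end{equation}

The vector $(N_i/N)Z$ belongs to $Q_{N_i}$. Let $Z_1$ be the random rounding
of $(N_1/N)Z$ given by Lemma~\ref{round}, and let $Z_2:=Z-Z_1$. Then $Z_2$
is an integral $(N_2m)$-flow, and
\[
   Z_2-\frac{N_2}{N}Z=-\Big(Z_1-\frac{N_1}{N}Z\Big).
\]
Hence $Z_2$ is a rounding of $(N_2/N)Z$. It follows that $Z_i\in Q_{N_i}$
and $\EE[Z_i]=(N_i/N)Z$ for $i=1,2$.

For each outcome, apply induction to $(I_1,Z_1)$ and to $(I_2,Z_2)$. The
resulting flows $z_j$ sum to $Z$, and $\EE[z_j]=\EE[Z_i]/N_i=Z/N$ for
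$j\in I_i$. Since $N\bar a=N_1\bar a_1+N_2\bar a_2$, we have
\begin{equation}\label{splitid}
   \sum_{j\in I}a(j)z_j-\bar aZ
   \ =\ \sum_{i=1}^{2}\Big(\sum_{j\in I_i}a(j)z_j-\bar a_iZ_i\Big)
     +(\bar a_1-\bar a_2)\Big(Z_1-\frac{N_1}{N}Z\Big).
\end{equation}
If $a$ is constant, the left-hand side is zero. Otherwise, by induction and
\eqref{spreads}, its norm is at most
$(h-1)(\ell_1+\ell_2)+\ell\leq h\ell$.
\end{proof}

Let $Z$ be the random rounding of $Nx\in Q_N$ given by Lemma~\ref{round},
and apply the claim to each outcome. Then $\EE[z_j]=\EE[Z]/N=x$, and the
required bound follows from
\begin{equation}\label{rootid}
   \sum_{j\in I}a(j)z_j-\wt a(I)\,x
   \ =\ \bar a\,(Z-Nx)+\Big(\sum_{j\in I}a(j)z_j-\bar aZ\Big).
\end{equation}
This proves Lemma~\ref{fewsizes}.
\end{proof}

\section{Setting aside a reserve}
\label{reserve}

The first lemma of this section concerns only the sizes, not the digraph.

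\begin{lemma}\label{res}
Let $K\geq2$ be an integer and let $\tau\geq2$ be an even integer. Suppose
that $|J|>K$, that $1/2<d(j)\leq1$ for each $j\in J$, and that the spread of
$d$ on $J$ is at most $1/\tau$. Then there are a non-empty proper subset $R$
of $J$ and a function $a$ on $J-R$ with the following properties.

\noindent{\rm (R1)} \ The spread of $d$ on $R$ is at most $2/(K\tau^2)$.

\noindent{\rm (R2)} \ $a(j)\geq d(j)$ for each $j\in J-R$, and
$\wt a(J-R)=\wt d(J)$.

\noindent{\rm (R3)} \ $a$ has at most $K$ distinct values, and its spread is
at most $1/\tau$.

\noindent{\rm (R4)} \ The average of $a$ is at most $1+2/(K-1)$.
\end{lemma}

\begin{proof}
Put $N:=|J|$, $M:=K\tau/2$, and $\sigma:=\lceil N/M\rceil$. Then $M\geq K$
is an integer and $M(\sigma-1)\leq N-1$. Therefore
\begin{equation}\label{count}
   N-\sigma\ \geq\ (N-1)\Big(1-\frac1M\Big)\ >\ 0 .
\end{equation}
Number the items so that $d(1)\leq\cdots\leq d(N)$, and consider the sets
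\[
   R_u:=\{\,j:\ 1+(u-1)(\sigma-1)\leq j\leq 1+u(\sigma-1)\,\}
   \qquad(u=1,\dots,M).
\]
Each has $\sigma$ elements. Their spreads sum to
$d(1+M(\sigma-1))-d(1)\leq1/\tau$. Let $R$ be one with the smallest spread.
This spread is at most $1/(M\tau)=2/(K\tau^2)$, which is (R1). By
\eqref{count}, $R$ is a proper subset of $J$.

For $j\in J-R$, let $b(j)$ be the smallest of the $K$ numbers
\[
   d(1)+\frac{u}{K\tau}\qquad(u=1,\dots,K)
\]
that is at least $d(j)$. Then $0\leq b(j)-d(j)\leq 1/(K\tau)=1/(2M)$. As
every size exceeds $1/2$, we obtain
\[
   \wt b(J-R)-\wt d(J-R)\ \leq\ \frac{N}{2M}\ \leq\ \frac{\sigma}{2}
   \ <\ \wt d(R),
\]
that is, $\wt b(J-R)<\wt d(J)$. Define
\[
   a(j):=b(j)+\frac{\wt d(J)-\wt b(J-R)}{N-\sigma}\qquad(j\in J-R).
\]
The same positive number has been added to every $b(j)$, and (R2) and (R3)
follow. Finally, by \eqref{count}, $N\geq K+1$, and $M\geq K$, the average
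of $a$ is
\[
   \frac{\wt d(J)}{N-\sigma}
   \ \leq\ \frac{N}{N-1}\cdot\frac{M}{M-1}
   \ \leq\ \frac{K+1}{K}\cdot\frac{K}{K-1}
   \ =\ 1+\frac{2}{K-1}. \qedhere
\]
\end{proof}

We call $R$ the {\bf reserve} and $a(j)$ the {\bf nominal size} of item $j$.
The next lemma turns the room left by the other items into a fractional flow
for the reserve.

\begin{lemma}\label{room}
Let $R$ and $a$ be as in Lemma~\ref{res}, and let $(z_j:j\in J-R)$ be an
assignment. Then
\begin{equation}\label{xprime}
   x':=\sum_{j\in J-R}\frac{a(j)-d(j)}{\wt d(R)}\;z_j
\end{equation}
is a convex combination of the flows $z_j$. In particular, $x'\in Q$.
Moreover,
\begin{equation}\label{roomid}
   \sum_{j\in J-R}d(j)z_j+\wt d(R)\,x'\ =\ \sum_{j\in J-R}a(j)z_j .
\end{equation}
\end{lemma}

\begin{proof}
By (R2), the numbers $a(j)-d(j)$ are non-negative and their sum is
$\wt d(J)-\wt d(J-R)=\wt d(R)$. Identity \eqref{roomid} is a rearrangement
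of \eqref{xprime}.
\end{proof}

\section{Assigning arbitrary items: Proof of Theorem~\ref{MAIN}}
\label{mainproof}

We may assume that $\dmax=1$. Since
$f\leq\lfloor x\rfloor\leq\lceil x\rceil\leq g$, we may also replace $(f,g)$
by $(\lfloor x\rfloor,\lceil x\rceil)$. Then every assignment meets the
first requirement in (A). Small items are dealt with by gluing them
together, a device familiar from bin packing (see, e.g., \cite{Rot}).

\begin{claim}\label{glue}
The set $J$ can be partitioned into bundles so that at most one bundle has
total size at most $1/2$, while the total sizes of the others lie in
$(1/2,1]$ and take at most $2p$ distinct values.
\end{claim}

\begin{proof}
Each item of size more than $1/2$ is a bundle. For each size that is at most
$1/2$, collect the items of this size one by one, closing a bundle as soon
as its total exceeds $1/2$. The closed bundles formed from one size have the
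same total, which is at most $1$. So far there are at most $p$ distinct
totals, and at most $p$ unfinished bundles remain, each of total at most
$1/2$. Collect the unfinished bundles in the same way. This gives at most
$p$ further bundles with totals in $(1/2,1]$, and at most one unfinished
bundle.
\end{proof}

All the items of a bundle will receive the same flow, so from now on we
regard the bundles as the items. The {\bf exceptional} item, of size at most
$1/2$, if it exists, receives the random rounding of $x$ from
Lemma~\ref{round}. It satisfies (B) and contributes at most $1/2$ to the
left-hand side of \eqref{mainbound}. Let $J_1$ be the set of the other
items, which is non-empty since $\dmax=1$, and let $x_1:=x$.

\paragraph{The phases.}
For $i\geq1$, define
\[
   \tau_i:=2^{i-1}T_i ,\qquad K_i:=T_{i+1}=2^{T_i}.
\]
Note that $\tau_i$ is even and $\tau_i\geq2^i$. At the beginning of
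Phase~$i$, we have a non-empty set $J_i\subseteq J_1$ of unassigned items
and a (random) vector $x_i$ such that
\begin{equation}\label{inv}
   x_i\in Q,\qquad \EE[x_i]=x,\qquad
   \text{the spread of $d$ on $J_i$ is at most $1/\tau_i$}.
\end{equation}
This holds for $i=1$ since $\tau_1=2$.

If $d$ has at most $K_i$ distinct values on $J_i$, then Phase~$i$ is the
last one, and we put $J_{i+1}:=\emptyset$ and $a_i:=d$ on $J_i$. Otherwise
$|J_i|>K_i$, and we apply Lemma~\ref{res} to $J_i$ with $K:=K_i$ and
$\tau:=\tau_i$. Let $J_{i+1}$ be the reserve and let $a_i$ be the nominal
sizes. In both cases, $a_i$ is a function on $I_i:=J_i-J_{i+1}$ with at most
$2^{T_i}$ distinct values, with spread at most $1/\tau_i$, and with
$\wt a_i(I_i)=\wt d(J_i)$. Observe that $J_{i+1}$ and $a_i$ depend on the
sizes only, and so they are not random.

For each outcome of the earlier phases, assign the items of $I_i$ by
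Lemma~\ref{fewsizes}, applied to $x_i$ and $a_i$ with $h:=T_i$ and
$\ell:=1/\tau_i$. Then
\begin{equation}\label{expect}
   \EE[z_j]=\EE[x_i]=x\qquad(j\in I_i).
\end{equation}
Define the error of the phase by
\begin{equation}\label{Wdef}
   W_i:=\sum_{j\in I_i}a_i(j)z_j-\wt d(J_i)\,x_i .
\end{equation}
We have $h\ell=2^{1-i}$. The average of $a_i$ is at most $1$ in the last
phase, and is bounded by (R4) in the others. Hence
\begin{equation}\label{Wbound}
   \|W_i\|\ \leq\
   \begin{cases}
     1+2^{1-i} & \text{if Phase $i$ is the last one},\\[1mm]
     1+2^{1-i}+2/(K_i-1) & \text{otherwise}.
   \end{cases}
\end{equation}

If Phase~$i$ is not the last one, let $x_{i+1}$ be the vector $x'$ that
Lemma~\ref{room} associates with $(z_j:j\in I_i)$. It belongs to $Q$. The
coefficients in \eqref{xprime} are not random, and so \eqref{expect} gives
$\EE[x_{i+1}]=x$. By (R1) and $\tau_i^2\geq2^{i+1}$, the spread of $d$ on
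$J_{i+1}$ is at most
\[
   \frac{2}{K_i\tau_i^2}\ \leq\ \frac{1}{2^iT_{i+1}}\ =\ \frac{1}{\tau_{i+1}} .
\]
Thus \eqref{inv} holds for $i+1$.

\begin{claim}\label{phases}
The number $r$ of phases is at most $\max\{1,\log^*p\}$.
\end{claim}

\begin{proof}
For $i=\max\{1,\log^*p\}$ we have $2p\leq2T_i\leq2^{T_i}=K_i$. By
Claim~\ref{glue}, there are at most $2p$ distinct sizes in $J_1$. So
Phase~$i$, if it is reached, is the last one.
\end{proof}

\paragraph{Proof of Theorem~\ref{MAIN}.}
The sets $I_1,\dots,I_r$ partition $J_1$, and hence (B) follows from
\eqref{expect}. By \eqref{roomid} and \eqref{Wdef},
\[
   \sum_{j\in I_i}d(j)z_j\ =\ W_i+\wt d(J_i)\,x_i-\wt d(J_{i+1})\,x_{i+1},
\]
where the last term is absent for $i=r$. Summing over $i$, we obtain
\begin{equation}\label{telescope}
   \sum_{j\in J_1}d(j)z_j-\wt d(J_1)\,x\ =\ W_1+\cdots+W_r .
\end{equation}
Since $K_i\geq4^i$, we have $2/(K_i-1)\leq\frac23\cdot4^{1-i}$, and the sum
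of these numbers over all $i\geq1$ is at most $8/9$. Taking the exceptional
item into account, we get from \eqref{Wbound} and \eqref{telescope} that
\[
   \|\,y-\wt d(J)\,x\,\|\ \leq\ \frac12+r+2+\frac89\ <\ r+4 .
\]
If $p\geq2$, then $r\leq\log^*p$ by Claim~\ref{phases}, and
\eqref{mainbound} follows. If $p=1$, then $r=1$, and \eqref{Wbound} bounds
the error by $1/2+2<4$. \qed

\section{Fair unsplittable $st$-flows}
\label{stflows}

Let $s$ and $t$ be distinct nodes, and regard the sizes as demands to be
sent from $s$ to $t$. An {\bf unsplittable flow} is a vector
$y=\sum_{j\in J}d(j)\chi_{P_j}$, where each $P_j$ is a directed $st$-path
and $\chi_{P_j}$ is its incidence vector. In this section, $X$ denotes a
non-negative $st$-flow of flow-amount $\wt d(J)$, and
\[
   \Delta:=(\log^*p+4)\,\dmax .
\]

\begin{theorem}\label{unsplit}
{\rm (A)} \ If $D$ is acyclic, then $X$ is a convex combination of
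unsplittable flows $y$ with $\|y-X\|<\Delta$. In particular, for every
$c:A\to\RR$, one of them satisfies $cy\leq cX$.

\noindent{\rm (B)} \ If $D$ is arbitrary and $c\geq0$, then there is an
unsplittable flow $y$ with $cy\leq cX$ and with $y(e)<X(e)+\Delta$ for each
$e\in A$.
\end{theorem}

\begin{proof}
(A) Let $f\equiv0$ and $g\equiv+\infty$. Let $m(t):=1$, $m(s):=-1$, and
$m(v):=0$ for the other nodes. Since $D$ is acyclic, the integral elements
of $Q$ are the incidence vectors of the directed $st$-paths. Apply
Theorem~\ref{MAIN} to $x:=X/\wt d(J)$.

(B) Reduce $X$ along di-circuits until its support is acyclic. This
increases neither the cost nor any flow-value. Then apply (A) to the
support.
\end{proof}

The dependence on $p$ can be traded for a small relative error.

\begin{corollary}\label{relative}
Let $D$ be acyclic and let $n$ be a positive integer. Then $X$ is a convex
combination of unsplittable flows $y$ with
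\[
   |y(e)-X(e)|\ <\ \frac{X(e)}{n}+(\log^*n+5)\,\dmax\qquad(e\in A).
\]
For $n=\lceil\|X\|/\dmax\rceil$, the right-hand side is at most
$(\log^*n+6)\,\dmax$.
\end{corollary}

\begin{proof}
Assume that $\dmax=1$, put $x:=X/\wt d(J)$, and form the bundles of
Claim~\ref{glue}. As before, the exceptional bundle receives a random
rounding of $x$ and causes an error of at most $1/2$. Round the size $d(j)$
of every other bundle $j\in J_1$ up to a multiple $d'(j)$ of $1/(2n)$. Then
$d'\leq1$, the function $d'$ has at most $n$ distinct values, and
$d\leq d'\leq(1+1/n)d$.

Apply Theorem~\ref{MAIN} to $J_1$ with the sizes $d'$. Let $y'$ and $y_1$ be
the loads of the resulting assignment with respect to $d'$ and $d$. Put
$X_1:=\wt d(J_1)x$ and $\gamma:=\log^*n+4$. As all the flows are
non-negative, on each edge we have
\[
   y_1\leq y'<\Big(1+\frac1n\Big)X_1+\gamma
   \qquad\text{and}\qquad
   y_1\geq\frac{y'}{1+1/n}>\frac{X_1-\gamma}{1+1/n}
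   \geq\Big(1-\frac1n\Big)X_1-\gamma .
\]
Since $X_1\leq X$, the stated bound follows. Every assigned flow has
expectation $x$, and so $\EE[y]=X$.
\end{proof}

We now return to fairness. Let $F\subseteq A$ be non-empty. For a vector
$w\in\RR^A$, let $w_{[i]}$ denote its $i$-th largest component on $F$. A
member $w$ of a set of flows is {\bf $F$-dec-min} if it minimizes
$(w_{[1]},w_{[2]},\dots,w_{[|F|]})$ lexicographically over the set.

\begin{corollary}\label{fair}
Let $D$ be acyclic, let $c:A\to\RR$, and let $X$ be a cheapest $F$-dec-min
member of the set of fractional $st$-flows of amount $\wt d(J)$. There is an
unsplittable flow $y$ with
\[
   cy\leq cX\qquad\text{and}\qquad
   |y_{[i]}-X_{[i]}|<\Delta\quad(i=1,\dots,|F|).
\]
\end{corollary}

\begin{proof}
Take $y$ from Theorem~\ref{unsplit}(A), and note that
$|y_{[i]}-X_{[i]}|\leq\|y-X\|$.
\end{proof}

\begin{remark}
The flow $X$ in the corollary can be computed in polynomial time by a
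sequence of linear programs \cite{NO}. The usual fairness criteria have
different optima for network flows \cite{FM}, but Theorem~\ref{unsplit}
applies to each of them, since it makes no assumption on $X$. If $X$ is
chosen subject to capacities, then $y$ exceeds them by less than $\Delta$.
\end{remark}

\section{Summary of the algorithm}
\label{algo}

The input consists of $D$, a flow $x\in Q$, a cost-function $c$, and the
sizes of $k:=|J|$ items. We count taking an integer part as one operation.
(For $st$-flows, comparisons suffice instead, since $0\leq x\leq1$.)

The only subroutine is {\bf cheap rounding}. It follows the proof of
Lemma~\ref{round}, always moving to the cheaper of $w_1$ and $w_2$. After at
most $|A|$ circuit searches, it returns a rounding $w'$ of $w$ with
$cw'\leq cw$.

\medskip
{\bf Part 1} normalizes the sizes, forms the bundles of Claim~\ref{glue},
and gives the exceptional bundle a cheap rounding of $x$.

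\medskip
{\bf Part 2} sorts the other bundles and computes the sets $J_i$ and the
nominal sizes $a_i$ by Lemma~\ref{res}.

\medskip
{\bf Part 3} carries out the phases. In Phase~$i$, it assigns the items of
$I_i$ as in the proof of Lemma~\ref{fewsizes}, with each random rounding
replaced by a cheap one. Unless the phase is the last one, it then computes
$x_{i+1}$ by \eqref{xprime}.

\begin{theorem}\label{algthm}
The algorithm is strongly polynomial and performs at most $k$ cheap
roundings. Its output satisfies the bounds in Theorem~\ref{MAIN}{\rm (A)},
and its load $y$ satisfies $cy\leq\wt d(J)\,cx$.
\end{theorem}

\begin{proof}
The estimates in Sections~\ref{few} and~\ref{mainproof} are valid for every
choice of the roundings, and so the bounds in (A) hold. By
\eqref{splitid} and \eqref{rootid}, each $W_i$ is a linear combination of
vectors $w'-w$, where $w'$ is a cheap rounding of $w$. The coefficients have
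the form $\bar a$ or $\bar a_1-\bar a_2$, and they are non-negative by
\eqref{spreads}. Hence $cW_i\leq0$. The exceptional bundle does not increase
the cost either, so \eqref{telescope} gives $cy\leq\wt d(J)\,cx$.

Phase~$i$ performs one initial rounding and $|I_i|-1$ splittings. Thus there
is exactly one rounding for each bundle. Lemma~\ref{res} is invoked only if
$K_i<k$, and then $\tau_i\leq k^2$. Each nominal size arises from the input
sizes and from integers bounded by a polynomial of $k$ through summations
and a constant number of divisions, so it has polynomial encoding length.
By \eqref{xprime}, the same holds for $x_{i+1}$, since it is computed from
the sizes and from integral vectors between $\lfloor x\rfloor$ and
$\lceil x\rceil$. Finally, a cheap rounding of $w$ uses only integer
multiples of the reciprocal of a common denominator of $w$ as flow-values,
and these stay between $\lfloor w\rfloor$ and $\lceil w\rceil$.
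\end{proof}

Consequently, once $X$ is given, the flows $y$ with $cy\leq cX$ in
Theorem~\ref{unsplit} and Corollary~\ref{fair} can be computed in strongly
polynomial time.

\section{Remarks on two related problems}
\label{remarks}

\subsection{Totally unimodular systems}

The digraph was used only in Lemma~\ref{round}. We therefore obtain a
Carath\'eodory-type theorem in which the coefficients are prescribed and the
error does not depend on the dimension.

\begin{theorem}\label{TU}
Let $B$ be a totally unimodular matrix, let $b$ be an integral vector, and
let $x$ be an element of $P:=\{x:Bx\leq b\}$. Let
$\lambda_1,\dots,\lambda_k$ be positive numbers with sum $1$, with $p$
distinct values, and with maximum $\lambda_{\max}$. There are random
integral elements $z_1,\dots,z_k$ of $P$, each with expectation $x$, such
that $y:=\sum_j\lambda_jz_j$ always satisfies
\[
   \max\{\,\|y-x\|,\ \|By-Bx\|\,\}\ <\ (\log^*p+4)\,\lambda_{\max}.
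\]
\end{theorem}

\begin{proof}
The matrix $B'$ obtained from $B$ by appending the columns of an identity
matrix is totally unimodular. Put
$Q_N:=\{w=(x',u):\ B'w=Nb,\ u\geq0\}$ and $Q:=Q_1$. By the theorem of
Hoffman and Kruskal \cite{HK}, a polytope defined by a totally unimodular
system with integral right-hand side and integral bounds has integral
vertices. Hence each $w\in Q_N$ is a convex combination of integral vectors
$w'$ with $B'w'=Nb$ and $\lfloor w\rfloor\leq w'\leq\lceil w\rceil$. This
replaces Lemma~\ref{round}. The remaining arguments of
Sections~\ref{few}--\ref{mainproof} use only that $Q$ is given by linear
equations and integral bounds. Apply them to the point $(x,b-Bx)\in Q$ and
the sizes $\lambda_j$.
\end{proof}

For example, a doubly stochastic matrix of any order is approximated
entrywise, within $(\log^*p+4)\lambda_{\max}$, by a combination of
permutation matrices with any prescribed coefficients
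$\lambda_1,\dots,\lambda_k$. The integrality of $P$ alone is not enough,
even for $p=1$.

\begin{example}
Index the coordinates by the $k$-element subsets $S$ of $\{1,\dots,2k\}$.
For $i=1,\dots,2k$, let $v_i(S):=1$ if $i\in S$, and $v_i(S):=0$ otherwise.
The convex hull of the vectors $v_i$ has no other integral elements, and it
contains their average $x\equiv1/2$. For any $k$ of them, with repetitions
allowed, there is a coordinate in which all are equal to $1$. So for
$\lambda_j\equiv1/k$, the error is at least $1/2=(k/2)\lambda_{\max}$.
\end{example}

\subsection{Several sinks}

Suppose that the demands in an acyclic digraph belong to $q$ different
source--sink pairs, and that $X$ is a sum of fractional flows for these
pairs. Applying Theorem~\ref{unsplit} to each pair separately, we obtain a
cost-preserving unsplittable flow with a two-sided error of less than
$q\Delta$. This covers, in particular, flows with one source and $q$ sinks.
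Our method does not remove the factor $q$, because both Claim~\ref{split}
and Lemma~\ref{room} require that a flow available to one item be available
to the others.

For $q=1$, an error of nearly $\dmax$ is unavoidable, as is shown by a single
demand spread evenly over many parallel edges. Whether the factor
$\log^*p+4$ in Theorem~\ref{MAIN} can be replaced by an absolute constant
remains open.

\end{document}
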